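\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CaTT}{\mathsf{CaTT}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\wCat}{\omega\text{-}\mathbf{Cat}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\vps}{\vdash_{\mathrm{ps}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Weak $\omega$-categories as models of $\CaTT$:\\
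  a proof by evaluation of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Benjamin, Finster and Mimram proved that the models of the type theory
  $\CaTT$ are the weak $\omega$-categories of Grothendieck and Maltsiniotis.
  We give a short and elementary proof of this theorem. It rests on two facts:
  the variables used by a term in a pasting scheme form a pasting scheme, and
  terms can be evaluated, as in first-order logic, in any globular set equipped
  with operations. The same argument identifies the cat-coherator with a full
  subcategory of the syntactic category, up to duality, and proves initiality
  with respect to arbitrary categories with families.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
A weak $\omega$-category is a globular set in which pasting diagrams can be
composed, any two ways of composing a diagram being related by a higher cell.
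Adapting Grothendieck's definition of $\infty$-groupoids~\cite{grothendieck},
Maltsiniotis~\cite{maltsiniotis} collects these operations in a category
$\Theta_\infty$, a \emph{cat-coherator}, which is built by repeatedly adjoining
fillers to certain pairs of arrows. Finster and Mimram~\cite{catt} generate the
operations instead by the rules of a dependent type theory, $\CaTT$, and they
conjectured that the two definitions agree.

The conjecture was proved by Benjamin, Finster and Mimram~\cite{bfm}. They first
work out the semantics of a type theory for globular sets, and identify
$\Theta_\infty^\op$ with the category of pasting contexts through a filtration
by coherence depth. They then extend an $\omega$-category to all contexts by a
right Kan extension, which they control by means of algebraic natural
transformations. Another route is now available. Benjamin, Markakis and
Sarti~\cite{bms} compare contexts with the computads of Dean, Finster, Markakis,
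Reutter and Vicary~\cite{dean}, whose monad is the one of Batanin and
Leinster~\cite{batanin,leinster}; one reaches the coherator from there by
theorems of Ara~\cite{ara} and Bourke~\cite{bourke}.

The proof given here uses no Kan extensions, computads or operads. Since $\CaTT$
has no equations, its terms are ordinary first-order terms, and they can be
evaluated in any globular set carrying one function for each operation symbol.
We show that evaluation is sound, and that every functor preserving globular
products acts by evaluation. These two short inductions give both the universal
property of the coherator and the description of the models. What remains is to
match the side conditions of $\CaTT$ with the admissible pairs of Maltsiniotis,
and this is an induction on trees. We obtain the theorem on models
(Theorem~\ref{thm:models}), the identification of the coherator
(Theorem~\ref{thm:coherator}) and initiality (Theorem~\ref{thm:initiality}).
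All three statements are due to~\cite{bfm}, and we use none of the comparison
results mentioned above.

Several of the ingredients are familiar. Defining a partial interpretation of
raw syntax, and then proving it total on derivable judgments, is Streicher's
method~\cite{streicher}. Algebras for dependently sorted signatures go back to
Cartmell~\cite{cartmell}; the versions closest to ours are those of Leena
Subramaniam~\cite{subramaniam} and Markakis~\cite{markakis}, and
Bourke~\cite{bourke} describes the models of a coherator as globular sets with
iterated choices of fillers. Pasting schemes were described as trees
in~\cite{batanin,berger}, and the link with Dyck words appears
in~\cite{catt,benjamin}. Our Lemma~\ref{lem:union} is a concrete form of the
generic--free factorization for strict $\omega$-categories~\cite{berger,weber},
and Proposition~\ref{prop:support} is close to the study of supports and
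factorizations in~\cite{dean}. The contribution of this article is to arrange
these ideas into a direct proof.

Sections~\ref{sec:gm} and~\ref{sec:catt} present the two definitions, along with
the combinatorics of pasting schemes. Section~\ref{sec:support} identifies the
operation symbols with the admissible pairs, and Section~\ref{sec:eval} studies
evaluation. The theorems are deduced in Section~\ref{sec:models}.

\section{Pasting schemes and the cat-coherator}
\label{sec:gm}

\subsection{Pasting schemes.}
We write $s$ and $t$ for the source and target maps of a globular set, $D^k$ for
the globular set generated by one $k$-cell, and $\sigma,\tau$ for the (iterated)
source and target inclusions between disks. Two $k$-cells are \emph{parallel} if
$k=0$ or if they have the same source and the same target. A \emph{table of
dimensions} is a sequence of natural numbers $i_1>j_1<i_2>\dots<i_r$, and its
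\emph{globular sum} is the colimit of
\[
  D^{i_1}\xleftarrow{\ \tau\ }D^{j_1}\xrightarrow{\ \sigma\ }D^{i_2}
  \xleftarrow{\ \tau\ }\cdots\xrightarrow{\ \sigma\ }D^{i_r}.
\]
The dual notion is that of \emph{globular product}. A \emph{pasting scheme} is a
globular set isomorphic to a globular sum, and a \emph{subscheme} is a globular
subset which is a pasting scheme. The category $\Theta_0$ has one object for each
table, and its arrows are the maps between the corresponding globular sums.

\paragraph{Dyck words and trees.}
A \emph{Dyck word} is a word $W$ with equally many letters $\ee$ and $\dd$, no
prefix of which has more $\dd$'s than $\ee$'s. It builds a globular set $X_W$ as
follows. Start with a single $0$-cell, which is the \emph{current} cell. If $x$
is current, the letter $\ee$ adds a cell $y$ parallel to $x$ and a cell
$f:x\to y$, and makes $f$ current; the letter $\dd$ makes $tx$ current.

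Given globular sets $X_1,\dots,X_m$ with $m\geq0$, let $[X_1,\dots,X_m]$ be the
globular set with $0$-cells $0,\dots,m$, in which the cells running from $i-1$
to $i$ form a copy of $X_i$, raised by one dimension, and which has no other
cells. Thus $[\,]=D^0$ and $[D^k]=D^{k+1}$. A \emph{tree} is a globular set
obtained by finitely many applications of this bracket. We write
$[Y_i]_{p<i\leq q}$ for the bracket $[Y_{p+1},\dots,Y_q]$ with its $0$-cells
numbered $p,\dots,q$.

\begin{lemma}\label{lem:trees}
  \leavevmode
  \begin{enumerate}
  \item[(a)] Dyck words correspond bijectively to tables of dimensions, and
    $X_W$ is the globular sum of the table of $W$. Up to isomorphism, the
    pasting schemes are exactly the trees.
  \item[(b)] The arrows of $\Theta_0$ are injective, and the surjective ones are
    identities.
  \item[(c)] The subschemes of a tree $[X_1,\dots,X_m]$ are the subsets
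    $[Y_i]_{p<i\leq q}$, where $0\leq p\leq q\leq m$ and each $Y_i$ is a
    subscheme of $X_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Record the successive local maxima and minima of the dimension of the current
  cell, ignoring the initial and final minima. This is a bijection from Dyck
  words to tables, the empty word giving the table $(0)$. A maximal run of
  $\ee$'s from dimension $j$ to dimension $i$ glues a disk $D^i$ along its
  $j$-source to the current cell, which is the $j$-target of the preceding disk
  if there is one. So $X_W$ is the globular sum. On the other hand, Dyck words
  are generated by the unique decomposition
  $W=\ee W_1\dd\cdots\ee W_m\dd$ into shorter ones. The $i$-th displayed $\ee$
  creates the $0$-cell $i$ and a $1$-cell from $i-1$ to $i$, from which $W_i$
  builds a raised copy of $X_{W_i}$; the next $\dd$ makes $i$ current. Hence
  $X_W=[X_{W_1},\dots,X_{W_m}]$, which proves~(a).

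  Trees are non-empty, and their $1$-cells only join consecutive $0$-cells. A map
  of trees $[Y_1,\dots,Y_l]\to[X_1,\dots,X_m]$ therefore amounts to a shift
  $j\mapsto p+j$ on $0$-cells and a family of maps $Y_j\to X_{p+j}$. It is
  surjective only if $p=0$, $l=m$ and all these maps are surjective. Both (b)
  and (c) follow by induction.
\end{proof}

\paragraph{Sources and targets.}
For a pasting scheme $X$, let $\partial_k^-X$ (resp.\ $\partial_k^+X$) consist of
the cells of dimension less than $k$ and of the $k$-cells which are not the
target (resp.\ source) of any cell. For a tree $X=[X_1,\dots,X_m]$ this reads
\begin{equation}\label{eq:boundary}
  \partial_0^-X=\{0\},\qquad \partial_0^+X=\{m\},\qquad
  \partial_{k+1}^\pm X=[\partial_k^\pm X_1,\dots,\partial_k^\pm X_m].
\end{equation}
By induction, $\partial_k^-X$ and $\partial_k^+X$ are isomorphic subschemes of
dimension $\min(k,\dim X)$; they are equal to $X$ if $k\geq\dim X$, and distinct
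if $k<\dim X$. When $d=\dim X>0$ we put $\partial^\pm X=\partial^\pm_{d-1}X$.
These are obtained by deleting the $d$-cells together with their targets (for
$\partial^-$) or their sources (for $\partial^+$). The source and target arrows
$\sigma_X,\tau_X:\partial X\to X$ of $\Theta_0$ are the arrows with images
$\partial^-X$ and $\partial^+X$.

\begin{lemma}\label{lem:union}
  Let $X$ and $Z$ be pasting schemes. Suppose that each cell $z$ of $Z$ is
  assigned a subscheme $g(z)$ of $X$ with $\dim g(z)\leq\dim z$, and that
  \[
    g(sz)=\partial_k^-g(z),\qquad g(tz)=\partial_k^+g(z)
    \qquad\text{whenever }\dim z=k+1.
  \]
  For $Y\subseteq Z$, write $g(Y)=\bigcup_{z\in Y}g(z)$. Then $g(Z)$ is a
  subscheme of $X$, and $g(\partial_k^\pm Z)=\partial_k^\pm g(Z)$ for all $k$.
\end{lemma}
\begin{proof}
  We argue by induction on the tree $Z=[Z_1,\dots,Z_l]$, and write
  $X=[X_1,\dots,X_m]$. Each $0$-cell $j$ of $Z$ has $g(j)=\{p_j\}$ for some
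  $p_j$. Let $z$ be a cell of $Z_j$, which is non-empty. Since $\partial_k^\pm$
  keeps all $0$-cells when $k>0$, the first and last $0$-cells of $g(z)$ are
  $p_{j-1}$ and $p_j$. By Lemma~\ref{lem:trees}(c), we have $p_{j-1}\leq p_j$ and
  \[
    g(z)=[g_i(z)]_{p_{j-1}<i\leq p_j}
  \]
  for subschemes $g_i(z)$ of $X_i$. By~\eqref{eq:boundary}, each $g_i$ satisfies
  the hypotheses for $X_i$ and $Z_j$. Every $i$ with $p_0<i\leq p_l$ lies in
  exactly one of the intervals $(p_{j-1},p_j]$, say for $j=j(i)$. For non-empty
  globular subsets $Y_j\subseteq Z_j$ we thus have
  \[
    g([Y_1,\dots,Y_l])=[g_i(Y_{j(i)})]_{p_0<i\leq p_l}.
  \]
  Taking $Y_j=Z_j$, the induction hypothesis shows that $g(Z)$ is a subscheme.
  Its first and last $0$-cells are $p_0$ and $p_l$, which is the formula for
  $\partial_0^\pm$. Taking $Y_j=\partial_k^\pm Z_j$, the induction hypothesis
  and~\eqref{eq:boundary} give the formula for $\partial_{k+1}^\pm$.
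\end{proof}

\subsection{Weak $\omega$-categories.}
Consider a functor from $\Theta_0$ to another category, which is bijective on
objects and preserves globular sums, and call the arrows in its image
\emph{globular}. An arrow $f$ of this category is \emph{algebraic} if $f=gf'$
with $g$ globular forces $g$ to be an identity. Two arrows $f_0,f_1:D^k\to X$
are \emph{parallel} if $k=0$, or if $f_0\sigma=f_1\sigma$ and $f_0\tau=f_1\tau$.
A parallel pair is \emph{admissible} if $f_0$ and $f_1$ are algebraic, or if
$\dim X>0$ and $f_0=\sigma_Xf_0'$, $f_1=\tau_Xf_1'$ with $f_0'$ and $f_1'$
algebraic. A \emph{lift} of the pair is an arrow $h:D^{k+1}\to X$ with
$h\sigma=f_0$ and $h\tau=f_1$.

The \emph{Batanin--Leinster cat-coherator} $\Theta_\infty$ is the colimit of the
following tower $\Theta_0\to\Theta_1\to\cdots$ of functors preserving globular
sums~\cite{maltsiniotis}. Let $E_n$ be the set of admissible pairs of $\Theta_n$
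which do not come from any $E_m$ with $m<n$. Then $\Theta_{n+1}$ has a chosen
lift for each pair in $E_n$, and is universal with this property: a functor
$\Theta_n\to\C$ preserving globular sums, together with a lift in $\C$ for the
image of each pair in $E_n$, extends uniquely to a functor $\Theta_{n+1}\to\C$
preserving globular sums and the chosen lifts. The category $\wCat$ of
\emph{weak $\omega$-categories} consists of the functors
$\Theta_\infty^\op\to\Set$ preserving globular products, and of all natural
transformations between them.

\section{The type theory $\CaTT$}
\label{sec:catt}

\subsection{Syntax.}
A type is either $\star$ or $u\to_Av$, for a type $A$ and terms $u,v$; we often
omit $A$. A term is either a variable or $c[\gamma]$, where $c=(\Delta,A)$ is an
\emph{operation symbol}, consisting of a context and a type, and $\gamma$ is a
substitution, that is, a list of terms $\gamma(y)$ indexed by the variables of
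$\Delta$. Substitutions act as on first-order terms:
$x[\gamma]=\gamma(x)$ and $c[\delta][\gamma]=c[\delta\circ\gamma]$, where
$(\delta\circ\gamma)(y)=\delta(y)[\gamma]$, and they act componentwise on types.
The set $\Var e$ of variables of an expression $e$ ignores those inside operation
symbols. Contexts and symbols are taken up to renaming. Given a set $\Sigma$ of
symbols, the rules are
\begin{gather*}
  \frac{}{\varnothing\vdash}\qquad
  \frac{\Gamma\vdash A}{\Gamma,x:A\vdash}\qquad
  \frac{\Gamma\vdash}{\Gamma\vdash\star}\qquad
  \frac{\Gamma\vdash A\quad\Gamma\vdash u:A\quad\Gamma\vdash v:A}
       {\Gamma\vdash u\to_Av}\\[1ex]
  \frac{\Gamma\vdash\quad(x:A)\in\Gamma}{\Gamma\vdash x:A}\qquad
  \frac{\Gamma\vdash\gamma:\Delta\quad c=(\Delta,A)\in\Sigma}
       {\Gamma\vdash c[\gamma]:A[\gamma]}\\[1ex]
  \frac{\Gamma\vdash}{\Gamma\vdash\langle\rangle:\varnothing}\qquad
  \frac{\Gamma\vdash\gamma:\Delta\quad\Delta,x:A\vdash\quad
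        \Gamma\vdash u:A[\gamma]}
       {\Gamma\vdash\langle\gamma,x\mapsto u\rangle:(\Delta,x:A)}
\end{gather*}
where the variables added to a context are fresh. We put $\dim\star=-1$ and
$\dim(u\to_Av)=\dim A+1$. A term $\Gamma\vdash w:A$ has dimension $\dim A+1$, and
its \emph{support} is $\supp w=\Var w\cup\Var A$. If $A=u\to v$, we write $sw=u$
and $tw=v$.

\paragraph{Ps-contexts.}
A context $\Gamma$ is \emph{globular} if all the terms in its types are
variables. Its variables then form a globular set $|\Gamma|$. The
\emph{ps-contexts} are those for which $\Gamma\vps$ is derivable from
\[
  \frac{}{x:\star\vps x:\star}\qquad
  \frac{\Gamma\vps x:A}{\Gamma,y:A,f:x\to_Ay\vps f:x\to_Ay}\qquad
  \frac{\Gamma\vps f:x\to_Ay}{\Gamma\vps y:A}\qquad
  \frac{\Gamma\vps x:\star}{\Gamma\vps}
\]
The two middle rules are the letters $\ee$ and $\dd$. A ps-context is thus the
list of the cells of some $X_W$ in order of creation, and by
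Lemma~\ref{lem:trees} the map $\Delta\mapsto|\Delta|$ is a bijection from
ps-contexts to the objects of $\Theta_0$. When $\dim|\Delta|>0$, we write
$\partial^\pm\Delta$ for the sublist of $\Delta$ on the variables in
$\partial^\pm|\Delta|$. The recursive definition of these contexts
in~\cite{catt} performs the deletions described after~\eqref{eq:boundary}, one
letter $\ee$ at a time.

\paragraph{Operations and coherences.}
Let $\Sigma_0=\varnothing$. Let $\Sigma_{n+1}$ be the set of pairs
$(\Delta,u\to_Bv)$, with $\Delta$ a ps-context, such that one of the following
holds in the theory with symbols $\Sigma_n$:
\begin{itemize}
\item[(coh)] $\Delta\vdash u:B$ and $\Delta\vdash v:B$, with
  $\supp u=\supp v=|\Delta|$;
\item[(op)] $\dim|\Delta|>0$, $\partial^-\Delta\vdash u:B$ and
  $\partial^+\Delta\vdash v:B$, with $\supp u=\partial^-|\Delta|$ and
  $\supp v=\partial^+|\Delta|$.
\end{itemize}
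These sets increase with $n$, and $\CaTT$ is the theory with symbols
$\Sigma_\infty=\bigcup_n\Sigma_n$. In~\cite{bfm}, the two conditions are the
premises of two term constructors. This defines the same theory, because
derivations are finite and the conditions are mutually exclusive. For
$c=(\Delta,A)$ we write $\hat c$ for the term $c[\id_\Delta]$, of type $A$ in
$\Delta$.

\subsection{Syntactic categories and models.}
A \emph{category with families}~\cite{dybjer} is a category with a terminal
object, a presheaf of types, a presheaf of terms over it, and for each type $A$
over $\Delta$ an object $(\Delta,A)$, with a projection $\pi$ to $\Delta$ and a
generic term, which classifies the pairs of an arrow $\gamma$ into $\Delta$ and
a term of type $A[\gamma]$. For $\gamma:\Gamma\to\Delta$, the object
$(\Gamma,A[\gamma])$ is then the pullback of $\pi$ along $\gamma$. We call these
pullbacks and the terminal object the \emph{display limits}. A morphism of
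categories with families is a functor, with natural actions on types and terms,
which preserves the structure strictly. In particular it preserves display
limits. The arrows between two morphisms are the natural transformations. In
$\Set$, types are families of sets, terms are families of elements, and
$(\Delta,A)$ is the set of pairs $(m,a)$ with $m\in\Delta$ and $a\in A_m$.

For $n\leq\infty$, the theory with symbols $\Sigma_n$ has the usual structural
properties, which are needed to state the theorem and are checked by direct
induction~\cite{catt,formalization}: weakening and substitution preserve
derivability, composition of substitutions is associative and unital, and a
derivable term has a unique type, which is derivable, with all variables in the
context. Its contexts and substitutions therefore form a category with families
$\Syn_n$, in which $\Gamma\vdash\gamma:\Delta$ is an arrow $\Gamma\to\Delta$.
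The category of \emph{models} $\Mod(\Syn_n)$ is that of morphisms
$\Syn_n\to\Set$. We write $\Ps_n$ for the full subcategory of $\Syn_n$ on the
ps-contexts, so that $\Ps_\infty$ is the union of the $\Ps_n$ with $n$ finite.

\paragraph{Terms as arrows.}
The terms of a context $\Gamma$ of $\Syn_n$ form a globular set $T_n\Gamma$, in
which two terms are parallel exactly when they have the same type. For a globular
context $\Delta$, the rules for substitutions say that
\begin{equation}\label{eq:subst}
  \Syn_n(\Gamma,\Delta)=\Hom(|\Delta|,T_n\Gamma).
\end{equation}
Since $T_0\Gamma=|\Gamma|$, this gives $\Ps_0^\op=\Theta_0$. It also shows that
each ps-context is, in every $\Ps_n$, the globular product of its table. In
particular a $k$-dimensional term $w$ of $\Gamma$ is the same thing as an arrow
$\chi_w:\Gamma\to D^k$, where $D^k$ now denotes the ps-context of the disk. We
have $\chi_{w[\gamma]}=\chi_w\circ\gamma$, and the source and target arrows
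$D^k\to D^{k-1}$ send $\chi_w$ to $\chi_{sw}$ and $\chi_{tw}$.

\section{Supports and admissible pairs}
\label{sec:support}
We fix $n\leq\infty$, and consider terms built from the symbols in $\Sigma_n$.

\subsection{The support of a term.}
\begin{lemma}\label{lem:support}
  Let $\Gamma$ and $\Delta$ be globular contexts.
  \begin{enumerate}
  \item[(a)] The support of a term $u$ of $\Delta$ is a globular subset of
    $|\Delta|$, and for $\gamma:\Gamma\to\Delta$ we have
    $\supp u[\gamma]=\bigcup_{y\in\supp u}\supp\gamma(y)$.
  \item[(b)] If $g:|\Delta|\to|\Gamma|$ is an injective map of globular sets,
    then $u\mapsto u[g]$ is a bijection from the terms of $\Delta$ to the terms
    of $\Gamma$ whose support lies in the image of $g$, and
    $\supp u[g]=g(\supp u)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The support of a variable is the globular subset it generates. By
  definition, $\supp u[\gamma]=\bigcup_{y\in\supp u}\Var\gamma(y)$, and in
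  particular $\supp\gamma(y)=\bigcup_{z\in\supp y}\Var\gamma(z)$. So the formula
  holds whenever $\supp u$ is a globular subset. This is the case for $\hat c$,
  whose support is its whole context. Hence
  $\supp c[\gamma]=\bigcup_y\supp\gamma(y)$, and by induction all supports are
  globular subsets.

  (b) The map $u\mapsto u[g]$ renames variables injectively. It is therefore an
  injective map of globular sets, and acts on supports as stated. We show by
  induction that every term $w$ supported in the image of $g$ is reached. This is
  clear for a variable. If $w=c[\gamma]$, then by~(a) and induction
  $\gamma(y)=\delta(y)[g]$ for terms $\delta(y)$ of $\Delta$. By injectivity
  $\delta$ commutes with $s$ and $t$, so it is a substitution
  by~\eqref{eq:subst}, and $w=c[\delta][g]$.
\end{proof}

Knowing that supports are globular subsets is not enough to recognize algebraic
arrows. For instance the boundary of $D^2$ lies in no proper subscheme, so a
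term with this support would be algebraic without using every variable. The next
result excludes such terms.

\begin{prop}\label{prop:support}
  Let $w$ be a term in a ps-context. Then $\supp w$ is a subscheme of dimension
  at most $\dim w$. If $\dim w=k+1$, then $\supp sw=\partial_k^-\supp w$ and
  $\supp tw=\partial_k^+\supp w$.
\end{prop}
\begin{proof}
  We use induction on the length of $w$ as an expression, counting what is
  written inside its operation symbols, for all ps-contexts at once. By
  Lemma~\ref{lem:trees}(b), a variable generates a disk, for which the statement
  is clear.

  Let $w=c[\gamma]$ have dimension $k+1$, with $c=(\Delta,u\to v)$, and put
  $Z=|\Delta|$. The induction hypothesis applies to the terms $u$ and $v$ of
  $\Delta$, which have dimension $k$. We claim that
  \begin{equation}\label{eq:side}
    \dim Z\leq k+1,\qquad\supp u=\partial_k^-Z,\qquad\supp v=\partial_k^+Z,
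  \end{equation}
  which is the uniform side condition noted in~\cite{bms}. In case (coh), we have
  $\dim Z=\dim\supp u\leq k$, so $\partial_k^\pm Z=Z$ and the claim holds. In
  case (op), the supports of $u$ and $v$ are the distinct subschemes
  $\partial_{d-1}^\pm Z$ of dimension $d-1\leq k$, where $d=\dim Z$. If we had
  $d-1<k$, then
  \[
    \supp u=\partial_{k-1}^-\supp u=\supp su=\supp sv
    =\partial_{k-1}^-\supp v=\supp v,
  \]
  a contradiction. So $d-1=k$, and the claim holds again.

  The induction hypothesis for the terms $\gamma(z)$ says that
  $g(z)=\supp\gamma(z)$ satisfies the assumptions of Lemma~\ref{lem:union}. By
  Lemma~\ref{lem:support}(a), $\supp w=g(Z)$, which is thus a subscheme, of
  dimension at most $\dim Z\leq k+1$. Finally $sw=u[\gamma]$, so
  by~\eqref{eq:side}
  \[
    \supp sw=g(\partial_k^-Z)=\partial_k^-g(Z)=\partial_k^-\supp w,
  \]
  and likewise for $tw=v[\gamma]$.
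\end{proof}

\subsection{Admissible pairs of terms.}
\begin{prop}\label{prop:admissible}
  For finite $n$, the map $(\Delta,u\to v)\mapsto(\chi_u,\chi_v)$ is a bijection
  from $\Sigma_{n+1}$ to the set of admissible pairs of $\Ps_n^\op$.
\end{prop}
\begin{proof}
  In $\Ps_n^\op$, an arrow from a disk to $\Delta$ is a term $w$ of $\Delta$, and
  a globular arrow into $\Delta$ is a map $g:|\Delta'|\to|\Delta|$, which is
  injective by Lemma~\ref{lem:trees}(b). By Lemma~\ref{lem:support}(b), $w$
  factors through $g$ if and only if $\supp w$ lies in the image of $g$. If
  $\supp w=|\Delta|$, any such $g$ is surjective, hence an identity. Otherwise,
  Proposition~\ref{prop:support} provides a non-identity $g$ with image
  $\supp w$. So $w$ is algebraic if and only if $\supp w=|\Delta|$.

  By Lemma~\ref{lem:support}(b) again, $w$ is the composite of an algebraic arrow
  with $\sigma_{|\Delta|}$ if and only if $\supp w=\partial^-|\Delta|$, and in
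  that case $w$ is a term of $\partial^-\Delta$. The same goes for
  $\tau_{|\Delta|}$ and $\partial^+$. Since parallel terms are terms of the same
  type, the two kinds of admissible pairs are given by (coh) and (op).
\end{proof}

\section{Evaluation of terms}
\label{sec:eval}
We again fix $n\leq\infty$.

\subsection{Algebras.}
Let $X$ be a globular set equipped with a function
$c_X:\Hom(|\Delta|,X)\to X_{\dim A+1}$ for each symbol $c=(\Delta,A)$ of
$\Sigma_n$. Given an assignment $\rho$ of cells of $X$ to some variables, we
evaluate raw terms and substitutions by
\[
  \sem{x}\rho=\rho(x),\qquad
  \sem{c[\gamma]}\rho=c_X(\sem{\gamma}\rho),\qquad
  (\sem{\gamma}\rho)(y)=\sem{\gamma(y)}\rho.
\]
Evaluation is partial: $\sem\gamma\rho$ is defined when all its components are,
and $\sem{c[\gamma]}\rho$ is defined when moreover $\sem\gamma\rho$ is a map of
globular sets $|\Delta|\to X$. Types and contexts are evaluated as sets:
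\begin{align*}
  \sem{\star}\rho&=X_0,&
  \sem{u\to_Bv}\rho&=\{a\in X_{\dim B+2}\mid
     sa=\sem u\rho,\ ta=\sem v\rho\},\\
  \sem{\varnothing}&=\{*\},&
  \sem{\Gamma,x:A}&=\{(\rho,a)\mid\rho\in\sem\Gamma,\ a\in\sem A\rho\}.
\end{align*}
Here an equation with an undefined side is false, and $(\rho,a)$ is read as the
assignment extending $\rho$ by $x\mapsto a$. For a globular context $\Gamma$ we
have $\sem\Gamma=\Hom(|\Gamma|,X)$, whatever the functions $c_X$. If
$\sem\gamma\rho$ is defined, then by induction on the term, type or substitution
$e$ in the variables indexing $\gamma$,
\begin{equation}\label{eq:eval-subst}
  \sem{e[\gamma]}\rho=\sem e(\sem\gamma\rho),
\end{equation}
either side being defined when the other is. For a substitution $e$, the
expression $e[\gamma]$ means $e\circ\gamma$.

\begin{defi}
  We call $X$ a \emph{$\Sigma_n$-algebra} if $c_X(\rho)\in\sem A\rho$ for every
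  $c=(\Delta,A)$ in $\Sigma_n$ and every $\rho\in\sem\Delta$. A
  \emph{homomorphism} is a map of globular sets $f:X\to Y$ such that
  $f(c_X(\rho))=c_Y(f\circ\rho)$ for all $c$ and $\rho$.
\end{defi}

\begin{lemma}\label{lem:sound}
  Evaluation in a $\Sigma_n$-algebra $X$ defines a model
  $\sem{-}_X:\Syn_n\to\Set$, functorially in~$X$.
\end{lemma}
\begin{proof}
  Let $\rho\in\sem\Gamma$. We show by induction on derivations that
  $\Gamma\vdash w:A$ implies $\sem w\rho\in\sem A\rho$, and that
  $\Gamma\vdash\gamma:\Delta$ implies $\sem\gamma\rho\in\sem\Delta$, these values
  being in particular defined. The cases of a variable and of the empty
  substitution hold by definition. For $c[\gamma]$ with $c=(\Delta,A)$, we have
  $\sem\gamma\rho\in\sem\Delta$ by induction, so
  \[
    \sem{c[\gamma]}\rho=c_X(\sem\gamma\rho)\in\sem A(\sem\gamma\rho)
    =\sem{A[\gamma]}\rho.
  \]
  For $\langle\gamma,x\mapsto u\rangle$, we have
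  $\sem u\rho\in\sem{A[\gamma]}\rho=\sem A(\sem\gamma\rho)$, as required.

  Clearly $\sem\id\rho=\rho$, and~\eqref{eq:eval-subst} says that $\sem-$
  preserves composition and is natural on types and terms. It preserves the
  terminal object and context extension, with its projection and generic term, by
  definition. Finally, a homomorphism $f$ satisfies
  $f(\sem w\rho)=\sem w(f\circ\rho)$ whenever $\sem w\rho$ is defined, by
  induction on $w$. So $\rho\mapsto f\circ\rho$ is a natural transformation.
\end{proof}

\subsection{Functors act by evaluation.}
Let $M$ be a functor from $\Ps_n$ or $\Syn_n$ to $\Set$, and let $X$ be the
globular set with $X_k=M(D^k)$. For a term $w$ of $\Gamma$ and $m\in M\Gamma$,
write $w(m)=M(\chi_w)(m)$, a cell of $X$. Functoriality gives
\begin{equation}\label{eq:functor}
  s(w(m))=(sw)(m),\qquad t(w(m))=(tw)(m),\qquad
  w[\gamma](m)=w(M\gamma(m)).
\end{equation}
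Let $\eta m$ be the assignment $x\mapsto x(m)$ on the variables of $\Gamma$. For
a ps-context $\Delta$, the map $\eta:M\Delta\to\Hom(|\Delta|,X)$ is the
comparison map to the globular product. Thus $M$ \emph{preserves globular
products} exactly when these maps are bijective. In this case we define
operations on $X$ by
\[
  c_X(\eta m)=\hat c(m),
\]
and write $UM$ for the result. It depends only on the restriction of $M$ to
$\Ps_n$.

\begin{lemma}\label{lem:eta}
  Suppose that $M$ preserves globular products. Then $UM$ is a
  $\Sigma_n$-algebra, we have $\sem w(\eta m)=w(m)$ for all $w$ and $m$, and
  $\eta$ is a natural transformation $M\Rightarrow\sem-_{UM}$ on the domain of
  $M$. Moreover $UM$ is functorial in $M$, and $\eta$ is natural in $M$.
\end{lemma}
\begin{proof}
  If the equation $\sem w(\eta m)=w(m)$ holds for all the components $w$ of a
  substitution $\gamma$, then~\eqref{eq:functor} gives
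  \begin{equation}\label{eq:natural}
    \sem\gamma(\eta m)=\eta(M\gamma(m)).
  \end{equation}
  We prove the equation by induction on $w$. For a variable it is the definition
  of $\eta$, and for $w=c[\gamma]$ we obtain from~\eqref{eq:natural}
  \[
    \sem{c[\gamma]}(\eta m)=c_X\bigl(\eta(M\gamma(m))\bigr)
    =\hat c(M\gamma(m))=c[\gamma](m).
  \]
  Together with~\eqref{eq:functor}, the equation shows that
  $w(m)\in\sem A(\eta m)$ whenever $\Gamma\vdash w:A$. For $w=\hat c$, this says
  that $UM$ is an algebra. For variables, it says that $\eta m\in\sem\Gamma$.
  The naturality of $\eta$ is~\eqref{eq:natural}. Lastly, a natural
  transformation $\alpha:M\Rightarrow M'$ satisfies $\alpha(w(m))=w(\alpha m)$.
  Taking for $w$ the variables and the terms $\hat c$, we see that $\alpha$
  commutes with $\eta$ and induces a homomorphism.
\end{proof}

\section{Models of $\CaTT$}
\label{sec:models}

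\subsection{The coherator as a category of contexts.}
\begin{thm}\label{thm:coherator}
  There is an isomorphism $\Ps_\infty\cong\Theta_\infty^\op$ under
  $\Theta_0^\op$.
\end{thm}
\begin{proof}
  We identify the towers $(\Ps_n)$ and $(\Theta_n^\op)$ by induction on $n$, and
  then pass to the colimit. We know that $\Ps_0=\Theta_0^\op$. Suppose that the
  towers agree up to $n$. By Proposition~\ref{prop:admissible}, applied at each
  stage up to $n$, the set $E_n$ corresponds to $\Sigma_{n+1}\setminus\Sigma_n$.
  For $c=(\Delta,u\to v)$ in this set, $\chi_{\hat c}$ is a lift of
  $(\chi_u,\chi_v)$ in $\Ps_{n+1}^\op$. It remains to check the universal
  property, which we do in dual form.

  Let $F:\Ps_n\to\C$ preserve globular products, and for each new symbol $c$ let
  $h_c:F\Delta\to FD^{k+1}$ have source $F\chi_u$ and target $F\chi_v$. For each
  object $Z$ of $\C$, the functor $\C(Z,F-)$ preserves globular products. Let
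  $X^Z$ be its $\Sigma_n$-algebra, and interpret the new symbols by
  $c_{X^Z}(\eta m)=h_c\circ m$. By Lemma~\ref{lem:eta}, this cell has source
  $u(m)=\sem u(\eta m)$ and target $v(m)=\sem v(\eta m)$. So $X^Z$ is a
  $\Sigma_{n+1}$-algebra, and precomposition with an arrow $Z'\to Z$ is a
  homomorphism $X^Z\to X^{Z'}$. By Lemma~\ref{lem:sound}, each
  $\gamma:\Gamma\to\Delta$ in $\Ps_{n+1}$ gives a function
  \begin{equation}\label{eq:extension}
    \C(Z,F\Gamma)\xrightarrow{\ \eta\ }\sem\Gamma_{X^Z}
    \xrightarrow{\ \sem\gamma\ }\sem\Delta_{X^Z}
    \xrightarrow{\ \eta^{-1}\ }\C(Z,F\Delta)
  \end{equation}
  which is natural in $Z$ and functorial in $\gamma$. By the Yoneda lemma, these
  functions define a functor $\tilde F:\Ps_{n+1}\to\C$. It extends $F$ by
  Lemma~\ref{lem:eta}, and so preserves globular products. It sends
  $\chi_{\hat c}$ to $h_c$ because $\sem{\hat c}\rho=c_{X^Z}(\rho)$.

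  If $F'$ is any extension with these properties, then the
  $\Sigma_{n+1}$-algebra $U\C(Z,F'-)$ is $X^Z$. By Lemma~\ref{lem:eta},
  composition with $F'\gamma$ is the function~\eqref{eq:extension}. Hence
  $F'=\tilde F$.
\end{proof}

From now on we identify $\Ps_\infty$ with $\Theta_\infty^\op$.

\subsection{Set-valued models.}
Let $S^{k-1}$ be the context $D^k$ without its last variable, and let $U_k$ be
the type of this variable. Then $S^{-1}=\varnothing$, $D^k=(S^{k-1},U_k)$ and
$S^k=(D^k,U_k[\pi])$. By~\eqref{eq:subst}, a type $\Gamma\vdash A$ of dimension
$k-1$ is $U_k[\chi_A]$ for a unique $\chi_A:\Gamma\to S^{k-1}$. So
$(\Gamma,x:A)$ is the pullback of $\pi:D^k\to S^{k-1}$ along $\chi_A$, and this
is a display limit.

\begin{lemma}\label{lem:display}
  Let $M:\Syn_\infty\to\Set$ preserve display limits. Then $M$ preserves globular
  products, and $\eta:M\Gamma\to\sem\Gamma_{UM}$ is bijective for every context
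  $\Gamma$.
\end{lemma}
\begin{proof}
  The set $M\varnothing$ is a singleton, and $m\mapsto(M\pi(m),x(m))$ is a
  bijection
  \[
    M(\Gamma,x:A)\cong M\Gamma\times_{MS^{k-1}}X_k.
  \]
  For $A=\star$, the right-hand side is $M\Gamma\times X_0$. For $k>0$, the same
  bijection for $S^{k-1}=(D^{k-1},U_{k-1}[\pi])$ shows that an element of
  $MS^{k-1}$ is determined by the values of the last two variables. For
  $A=u\to v$ we thus get
  \[
    M(\Gamma,x:A)\cong\{(m,a)\in M\Gamma\times X_k\mid sa=u(m),\ ta=v(m)\}.
  \]
  Comparing with the definition of $\sem{\Gamma,x:A}$, we see that if $\eta$ is a
  bijection for $\Gamma$, then it is one for $(\Gamma,x:A)$, provided that
  $u(m)=\sem u(\eta m)$ and $v(m)=\sem v(\eta m)$. In a globular context $u$ and
  $v$ are variables, and this proviso is the definition of $\eta$. By induction,
  $\eta:M\Gamma\to\Hom(|\Gamma|,X)$ is bijective for globular $\Gamma$, so $M$
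  preserves globular products. Lemma~\ref{lem:eta} now gives the proviso for all
  terms, and the same induction covers all contexts.
\end{proof}

\begin{thm}\label{thm:models}
  Restriction to ps-contexts is an equivalence of categories
  \[
    \Mod(\Syn_\infty)\simeq\wCat.
  \]
  The same holds with $\Mod(\Syn_\infty)$ replaced by the category of functors
  $\Syn_\infty\to\Set$ preserving display limits.
\end{thm}
\begin{proof}
  Restriction lands in $\wCat$ by Lemma~\ref{lem:display}. In the other
  direction, send a weak $\omega$-category $N$ to the model $\sem-_{UN}$, which
  is functorial by Lemmas~\ref{lem:sound} and~\ref{lem:eta}. The natural
  transformation $\eta$ of Lemma~\ref{lem:eta} compares each of the two
  composites with the identity. It is invertible for $N$ because $N$ preserves
  globular products, and for a functor $M$ preserving display limits by
  Lemma~\ref{lem:display}.
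\end{proof}

\subsection{Initiality.}
Let $\C$ be a category with families. Suppose given types $U_k$ over $S^{k-1}$ in
$\C$, where $S^{-1}$ is the terminal object, $D^k=(S^{k-1},U_k)$ and
$S^k=(D^k,U_k[\pi])$. Then $S^k=D^k\times_{S^{k-1}}D^k$, and the two composites
$D^{k+1}\to S^k\rightrightarrows D^k$ make the $D^k$ into a globular object. By
induction on $k$, an arrow into $S^k$ is a parallel pair of arrows into $D^k$. A
\emph{$\CaTT$-structure} on $\C$ consists of such types and of a functor
$F:\Theta_\infty^\op\to\C$ which extends this globular object and preserves
globular products. Morphisms of structures are natural transformations between
the functors $F$.

\begin{thm}\label{thm:initiality}
  Restriction is an equivalence from the category of morphisms of categories with
  families $\Syn_\infty\to\C$ to the category of $\CaTT$-structures on $\C$.
\end{thm}
\begin{proof}
  For a morphism $M$, each functor $\C(Z,M-)$ preserves display limits. By
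  Lemma~\ref{lem:display}, the restriction of $M$, with the images of the types
  $U_k$, is a $\CaTT$-structure. By Theorem~\ref{thm:models}, a natural
  transformation between the restrictions of $M$ and $M'$ extends uniquely to
  $\C(Z,M-)\Rightarrow\C(Z,M'-)$ for each $Z$. These extensions are natural in
  $Z$ by uniqueness, so restriction is fully faithful by the Yoneda lemma.

  Given a structure $F$, let $X^Z=U\C(Z,F-)$. By induction on $\Gamma$, we
  construct an object $M\Gamma$ representing $Z\mapsto\sem\Gamma_{X^Z}$, with
  universal element $\rho_\Gamma$. Let $M\varnothing$ be the terminal object.
  Given $M\Gamma$, a type $\Gamma\vdash A$ of dimension $k-1$ determines an arrow
  $a_A:M\Gamma\to S^{k-1}$: the unique one if $A=\star$, and the parallel pair
  $(\sem u\rho_\Gamma,\sem v\rho_\Gamma)$ if $A=u\to v$. Put $MA=U_k[a_A]$ and
  $M(\Gamma,x:A)=(M\Gamma,MA)$. An arrow from $Z$ to this object is a pair of
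  arrows $m:Z\to M\Gamma$ and $b:Z\to D^k$ with $\pi\circ b=a_A\circ m$. The
  latter equation means $b\in\sem A(\rho_\Gamma\circ m)$, so this object
  represents $\sem{\Gamma,x:A}$.

  For $\Gamma\vdash w:A$, the arrow $\sem w\rho_\Gamma:M\Gamma\to D^k$ lies over
  $a_A$, so it is a term $Mw$ of type $MA$. For $\gamma:\Gamma\to\Delta$, define
  $M\gamma$ by $\rho_\Delta\circ M\gamma=\sem\gamma\rho_\Gamma$; this is
  functorial by Lemma~\ref{lem:sound}. Since precomposition is a homomorphism,
  every term $w$ of $\Delta$ satisfies
  \[
    (\sem w\rho_\Delta)\circ M\gamma=\sem w(\sem\gamma\rho_\Gamma)
    =\sem{w[\gamma]}\rho_\Gamma.
  \]
  Hence $a_A\circ M\gamma=a_{A[\gamma]}$, and $M$ is natural on types and terms.
  It preserves context extension, projections and generic terms by construction.
  On ps-contexts, $M$ and $F$ represent the same functors, naturally by
  Lemma~\ref{lem:eta}. So the restriction of $M$ is isomorphic to $F$.
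\end{proof}

In particular, each structure $F$ comes with a morphism $M$ and an isomorphism
$\varepsilon:M|_{\Ps_\infty}\cong F$, and by full faithfulness every
transformation $M'|_{\Ps_\infty}\Rightarrow F$ factors through $\varepsilon$ by a
unique $M'\Rightarrow M$. This is the local initiality theorem of~\cite{bfm}.

\section*{Further Work}
The conditions (op) and (coh) enter the proof only through
Proposition~\ref{prop:admissible}. Section~\ref{sec:eval} and
Lemma~\ref{lem:display} apply unchanged to any set of symbols $(\Delta,A)$ in
which $\Delta$ is a ps-context and $A$ is a derivable type of $\Delta$. To treat
another coherator by this method, the task is therefore to describe its pairs of
arrows syntactically. For theories with a definitional equality, such as the
semistrict variants of $\CaTT$, algebras would also have to satisfy equations,
and supports would have to be invariant under them. We have not examined these
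cases.

\begin{thebibliography}{99}
\bibitem{ara} D.~Ara.
  \emph{Sur les $\infty$-groupo\"ides de Grothendieck et une variante
  $\infty$-cat\'egorique}. PhD thesis, Universit\'e Paris~7, 2010.
\bibitem{batanin} M.~Batanin.
  Monoidal globular categories as a natural environment for the theory of weak
  $n$-categories. \emph{Advances in Mathematics}, 136(1):39--103, 1998.
\bibitem{benjamin} T.~Benjamin.
  \emph{A type theoretic approach to weak $\omega$-categories and related higher
  structures}. PhD thesis, Institut Polytechnique de Paris, 2020.
\bibitem{formalization} T.~Benjamin.
  Formalisation of dependent type theory: the example of CaTT.
  In \emph{TYPES 2021}, LIPIcs, 2022.
\bibitem{bfm} T.~Benjamin, E.~Finster and S.~Mimram.
  Globular weak $\omega$-categories as models of a type theory.
  \emph{Higher Structures}, 8(2):1--69, 2024. arXiv:2106.04475.
\bibitem{bms} T.~Benjamin, I.~Markakis and C.~Sarti.
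  CaTT contexts are finite computads.
  In \emph{MFPS 2024}, ENTICS~4, 2024. arXiv:2405.00398.
\bibitem{berger} C.~Berger.
  A cellular nerve for higher categories.
  \emph{Advances in Mathematics}, 169(1):118--175, 2002.
\bibitem{bourke} J.~Bourke.
  Iterated algebraic injectivity and the faithfulness conjecture.
  \emph{Higher Structures}, 4(2), 2020. arXiv:1811.09532.
\bibitem{cartmell} J.~Cartmell.
  Generalised algebraic theories and contextual categories.
  \emph{Annals of Pure and Applied Logic}, 32:209--243, 1986.
\bibitem{dean} C.~J.~Dean, E.~Finster, I.~Markakis, D.~Reutter and J.~Vicary.
  Computads for weak $\omega$-categories as an inductive type.
  arXiv:2208.08719, 2022.
\bibitem{dybjer} P.~Dybjer.
  Internal type theory. In \emph{TYPES 1995}, LNCS 1158, 1996.
\bibitem{catt} E.~Finster and S.~Mimram.
  A type-theoretical definition of weak $\omega$-categories.
  In \emph{LICS 2017}. arXiv:1706.02866.
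\bibitem{grothendieck} A.~Grothendieck.
  \emph{Pursuing stacks}. Manuscript, 1983.
\bibitem{subramaniam} C.~Leena Subramaniam.
  \emph{From dependent type theory to higher algebraic structures}.
  PhD thesis, Universit\'e de Paris, 2021.
\bibitem{leinster} T.~Leinster.
  \emph{Higher operads, higher categories}. Cambridge University Press, 2004.
\bibitem{maltsiniotis} G.~Maltsiniotis.
  Grothendieck $\infty$-groupoids, and still another definition of
  $\infty$-categories. arXiv:1009.2331, 2010.
\bibitem{markakis} I.~Markakis.
  Computads for generalised signatures. arXiv:2303.11978, 2023.
\bibitem{streicher} T.~Streicher.
  \emph{Semantics of type theory}. Birkh\"auser, 1991.
\bibitem{weber} M.~Weber.
  Generic morphisms, parametric representations and weakly cartesian monads.
  \emph{Theory and Applications of Categories}, 13:191--234, 2004.
\end{thebibliography}

\end{document}
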